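\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PML}{\mathcal{PML}}

\begin{document}
\title[Finite subgraphs of curve graphs in optimal time]{Determining the finite subgraphs\\ of curve graphs in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On any fixed surface, the $N$-vertex induced subgraphs of the curve graph can be recognized in time $2^{O(N)}$. Under the Exponential Time Hypothesis, this is optimal for every surface of complexity at least two.
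\end{abstract}

\maketitle

Throughout, $S=S_{g,n}$ is the compact oriented surface with genus $g$ and $n$ boundary circles, and $\xi(S)=3g-3+n$ is its complexity. A \emph{curve} is the isotopy class of an essential, nonperipheral simple closed curve. Two curves \emph{miss} if their intersection number $\iota$ is zero, and \emph{cross} otherwise. When $\xi(S)\ge2$, the \emph{curve graph} $\cC(S)$ joins distinct curves that miss. For $S_{1,0}$, $S_{1,1}$ and $S_{0,4}$ we take $\cC(S)$ to be the Farey graph, as usual, and in the remaining cases it is empty.

Aougab, Biringer and Gaster \cite{ABG} showed that membership in the set $\cP_{g,n}$ of finite induced subgraphs of $\cC(S)$ is decidable, with no estimate on the running time. We prove:

\begin{theorem}\label{main}
There is a computable function $C(g,n)$ and an algorithm that, given $(g,n)$ and a graph $G$ on $N\ge1$ vertices, decides whether $G\in\cP_{g,n}$ in time $2^{C(g,n)N}$. For fixed $(g,n)$ it uses polynomial space.

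If the Exponential Time Hypothesis holds, then there is no pair $(g,n)$ with $3g-3+n\ge2$ for which $\cP_{g,n}$ can be recognized in time $2^{o(N)}$.
\end{theorem}

The Exponential Time Hypothesis (ETH) asserts that for some $\epsilon>0$, 3-SAT on $k$ variables cannot be solved in time $O(2^{\epsilon k})$; see \cite{IPZ}. The restriction on $(g,n)$ in the lower bound is necessary. By a result of Bering and Gaster recorded in \cite{ABG}, the finite induced subgraphs of the Farey graph are those with triangulated outerplanar components, and this can be tested in polynomial time. So from now on $\xi(S)\ge2$. We do not determine how fast $C(g,n)$ must grow.

The algorithm in \cite{ABG} lists curve systems and compares each one with $G$. No such listing can give Theorem \ref{main}, because $\cP_{g,n}$ contains $2^{\Omega(N\log N)}$ isomorphism types with at most $N$ vertices (see the end of \S\ref{lower}). We use instead an analogue of B\'ezout's bound on the number of components of a variety. A \emph{realization} of $G$ is an assignment of curves to its vertices such that adjacent vertices get curves that miss. A member $\phi$ of a family of realizations is \emph{generic} if any two vertices that are sent to crossing (respectively, distinct) curves by some member of the family are sent to crossing (respectively, distinct) curves by $\phi$.

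\begin{theorem}\label{bezout}
Fix $S$. The set of realizations of any graph $G$ on $N$ vertices is a union of families indexed by the bit strings of some length $O(N)$, such that every nonempty family has a generic member. Given $G$ and a string, one can decide in polynomial time whether the family is empty and, if it is not, which pairs of vertices its generic members send to crossing curves and which to distinct curves.
\end{theorem}

The number of edges of $G$ does not enter the bound. Running through the strings, we get the upper bound in Theorem \ref{main} and also part (1) below. Part (2) follows from Theorem \ref{main} and a result of Kim--Koberda \cite[Theorem 2]{KK}: for the surfaces in question, a right-angled Artin group embeds in the mapping class group exactly when its graph is an induced subgraph of the curve graph.

\begin{corollary}
\begin{enumerate}
\item For fixed $S$, one can decide in time $2^{O(N)}$ whether there are $N$ curves of which prescribed pairs miss, prescribed pairs cross, and prescribed pairs are distinct. In particular, the subgraphs of $\cC(S)$ that are not required to be induced can be recognized in this time.
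\item For the five-punctured sphere and the twice-punctured torus, one can decide whether a right-angled Artin group on $N$ generators embeds in the mapping class group in time $2^{O(N)}$, and under ETH not in time $2^{o(N)}$.
\end{enumerate}
\end{corollary}

Besides \cite{ABG}, the closest earlier work is of two kinds. Bering--Conant--Gaster \cite{BCG} and Disarlo--Koberda--de la Nuez Gonz\'alez \cite{DKN} proved stability theorems for $\cC(S)$, and one can view Theorem \ref{bezout} as a quantitative relative of these. Schaefer--Sedgwick--\v Stefankovi\v c \cite{SSS} used word equations to recognize string graphs, where the curves are not taken up to isotopy.

Theorem \ref{bezout} rests on a parametrization:

\begin{quote}
($\star$) \it The realizations of $G$ are the values of $2^{O(N)}$ tuples of words. The parameters in these words are arbitrary mapping classes of subsurfaces, and exponents of Dehn twists subject to linear equations.\rm
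\end{quote}

In \S\ref{filling} we show that a graph of curves can be filled in by a simply connected complex that has a description of linear length. This uses the work of Bowditch \cite{Bow} and Webb \cite{Web1,Web2} on tightness. In \S\ref{proof} we prove ($\star$) by descending through subsurfaces, in the spirit of Masur--Minsky \cite{MM2}, and then find generic members using a theorem of Koberda \cite{Kob}. The lower bound is proved in \S\ref{lower}.

\subsection{Conventions}
A number, or an object such as a curve, a mapping class or an embedding of surfaces, is \emph{bounded} if it comes from a finite list that can be computed from $S$. The constants in $O(\cdot)$ are bounded. Apart from the effective constants quoted in \S\ref{filling}, our lists consist of orbit representatives for curve systems with a given number of curves and intersections, coset representatives in their stabilizers, and objects obtained from these by boundedly many cuts and compositions. All of them can be found by searching through triangulations, as in \cite{ABG}.

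A procedure \emph{guesses} data by reading it from an auxiliary bit string. It halts without output if the data does not have the required form. Guessing a bounded object costs $O(1)$ bits.

\section{Filling graphs of curves}\label{filling}

In this section $\Sigma$ is a surface with $\xi(\Sigma)\ge1$, and $d$ is the distance in $\cC(\Sigma)$. Graphs may have loops and multiple edges, and complexes need not be simplicial. A \emph{labelling} of a complex assigns a curve on $\Sigma$ to each vertex. It is a \emph{$K$-labelling} if the labels at the ends of each edge intersect at most $K$ times.

\begin{theorem}\label{fill}
For each $K_0$ there is a number $K$, computable from $\Sigma$ and $K_0$, and a polynomial-time procedure as follows. Given a connected graph $H$ with $m\ge1$ edges, it guesses at most $Km$ bits and returns a simply connected $2$-complex $L\supset H$ made of at most $Km$ vertices, edges and triangles. Every $K_0$-labelling of $H$ extends, for some guess, to a $K$-labelling of $L$.
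\end{theorem}

Note that the procedure is not given the labelling. Note also that we cannot afford to fill the loops of a cycle basis one at a time, since their total length may have to be of order $m\log m$.

We start with loops of bounded length. The following is a variant of a result of Webb \cite{Web2}, to whom the idea of tightening a loop is due.

\begin{lemma}[Short loops]\label{loops}
There is a computable $K=K(\Sigma,k)$ such that any cyclic sequence $(v_i)_{i\in\Z/k}$ of curves with $d(v_i,v_{i+1})\le1$ is the boundary of a $K$-labelled disc with at most $K$ triangles.
\end{lemma}

\begin{proof}
We induct on $k$. If $k\le3$, cone off to a vertex labelled $v_0$. In the Farey graph every longer loop has a chord or a repeated vertex, and the induction is immediate. So let $k\ge4$ and $\xi(\Sigma)\ge2$.

For a set $A$ of curves, let $A^\perp$ be the set of curves that miss all of $A$. By Zorn's lemma there is a maximal tuple of sets $A_i\ni v_i$ with $A_i\subset A_{i+1}^\perp$ for all $i$. Maximality gives
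\[A_i=A_{i-1}^\perp\cap A_{i+1}^\perp,\]
and hence $A_i=A_i^{\perp\perp}$. The subsurface $F_i$ filled by $A_i$ is nonempty and misses $v_{i+1}$. So its nonperipheral boundary curves form a nonempty multicurve $\sigma_i\subset A_i\cap A_i^\perp$. Pick $u_i\in\sigma_i$. The curves $u_i,v_i,u_{i+1},v_{i+1}$ pairwise miss, so $(u_i)$ and $(v_i)$ cobound an annulus of $2k$ triangles, and it suffices to fill $(u_i)$.

Let $Y$ be an annulus around a curve, or a connected essential subsurface with $\xi(Y)\ge1$. Let $A_Y$ consist of its core or of its curves, respectively. If $\sigma_i$ does not cut $Y$, then $Y$ can be isotoped into $F_i$ or off it, so $A_Y\subset A_i$ or $A_Y\subset A_i^\perp$. Conversely, either inclusion implies that $\sigma_i$ does not cut $Y$. We claim that
\begin{equation}\label{tight}
\text{if neither $\sigma_{i-1}$ nor $\sigma_{i+1}$ cuts $Y$, then $\sigma_i$ does not cut $Y$.}
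\end{equation}
Indeed, if $A_Y$ lies in $A_{i-1}$ or $A_{i+1}$ then it lies in $A_i^\perp$, and otherwise it lies in $A_{i-1}^\perp\cap A_{i+1}^\perp=A_i$.

Suppose that for some $Y$ the set $I_Y=\{i:\sigma_i\text{ cuts }Y\}$ is not a cyclic interval. Then there are $i,j\notin I_Y$ such that both arcs between them meet $I_Y$. By \eqref{tight}, both arcs have length at least $3$. Any $c\in A_Y$ misses $u_i$ and $u_j$, so the path $u_i,c,u_j$ divides the loop into two loops of length less than $k$, and we are done by induction.

Otherwise, whenever $u_i$ and $u_j$ both cut $Y$, they are joined by a path of length at most $k$ whose vertices all cut $Y$. Their projection distance $d_Y(u_i,u_j)$ is then $O(k)$ by \cite[Lemma 2.3]{MM2}. By Watanabe's effective form \cite[Theorem 1.5]{Wat} of the Choi--Rafi formula, a bound on all the projection distances between two curves gives a computable bound on their intersection number. So we can cone off to $u_0$.
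\end{proof}

Fix an integer $\delta\ge3$ such that geodesic triangles in all curve graphs are $\delta$-slim \cite{MM1,HPW}. Given a base curve $o$, call $h(c)=d(o,c)$ the \emph{height} of $c$. If $d(c,c')\le r$, and $p,p'$ are vertices of equal height on geodesics from $o$ to $c,c'$, then slimness gives
\begin{equation}\label{slim}
d(p,p')\le2\delta+2r,\qquad\text{and}\qquad d(p,p')\le2\delta\ \text{ if }\ d(p,c)>r+\delta.
\end{equation}

\begin{lemma}[Contraction]\label{contract}
There is a computable integer $B=B(\Sigma)$ as follows. Given $o$ and an integer $r\ge0$, set $\ell=r+10\delta+2$. To each curve $c$ whose height is a positive multiple of $\ell$, one can assign a curve $\pi(c)$ of height $h(c)-\ell$ on a geodesic from $o$ to $c$, so that any set of such curves with equal heights and diameter at most $r$ has at most $B$ images under $\pi$.
\end{lemma}

\begin{proof}
Curves of height $\ell$ all go to $o$, so consider a set as in the statement containing a curve $c$ with $h(c)\ge2\ell$.

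If $\xi(\Sigma)\ge2$, choose every $\pi(c')$ on a tight geodesic from $o$ to $c'$. We use Bowditch's slice theorem \cite[Theorem 1.2]{Bow}, in the effective form of Webb \cite{Web1}. It gives an absolute constant $b$ such that if $p$ lies on a geodesic from $o$ to $c$, at distance more than $r+10\delta+1$ from both ends, then at most $b^{\xi(\Sigma)}$ curves within $2\delta$ of $p$ lie on tight geodesics between the $r$-balls around $o$ and $c$. Apply this to $p=\pi(c)$ and use \eqref{slim}.

In the Farey graph, define $\pi$ by following a fixed spanning tree of geodesics to $o$. The edges separating $c$ from $o$ form a connected set that contains a neighbor of $c$ and a neighbor of $o$. So one of them has an endpoint of height $h(c)-\ell+1$. This edge separates the whole $r$-ball around $c$ from $o$, and both of its endpoints have height at least $h(c)-\ell$. Hence there are at most two images.
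\end{proof}

\begin{proof}[Proof of Theorem \ref{fill}]
Set $D=2\delta+2$, $R=4B^2$ and $r=RD$, and take $\ell$ from Lemma \ref{contract}. We first build $L$ from a given $K_0$-labelling, and afterwards count the bits needed to describe it.

There are finitely many orbits of pairs of curves with $\iota\le K_0$. So the labels at the ends of an edge of $H$ are joined by a path of bounded length whose curves have bounded pairwise intersection. Repeating curves if needed, we give all these paths the same length. Attach such a path parallel to each edge, and fill the resulting cycle with a fan of triangles. Let $H_1$ be the union of the new paths, and let $o$ be one of its labels.

Next attach $H_1\times[0,1]$ along $H_1\times\{0\}$, and call its other end $H_2$. If a vertex of $H_1$ has label $c$, its copy in $H_2$ gets the \emph{level} $k=\lfloor h(c)/\ell\rfloor$, and a label of height $k\ell$ on a geodesic from $o$ to $c$. By \eqref{slim}, the graph $H_2$ has the following properties.
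\begin{enumerate}
\item[(a)] It is connected, level $0$ occurs, and labels at level $k$ have height $k\ell$.
\item[(b)] Each edge is either \emph{horizontal}, joining vertices of the same level whose labels are within $D$, or \emph{vertical}, joining a label $c$ at some level $k$ to a label $c'$ at level $k-1$ with $d(\pi(c),c')\le D$.
\end{enumerate}

Given a graph satisfying (a) and (b) with top level $k\ge1$, we lower that level as follows. Let $P$ be the subgraph spanned by level $k$, and say it has $e_k$ edges and $s_k$ components. Traverse each component by a closed walk that uses each edge twice, and cut these walks up. This covers $P$ by at most $2e_k/R+s_k$ walks of length at most $R$. Within each walk, identify the vertices whose labels have the same image under $\pi$. By Lemma \ref{contract}, each walk has at most $B$ classes of vertices. Let $Q$ be the quotient of $P$ by all these identifications, with loops deleted and parallel edges merged. Then $Q$ has at most
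\[B^2(2e_k/R+s_k)=e_k/2+B^2s_k\]
edges. Replace $P$ by $Q$, placed at level $k-1$ and labelled by the images under $\pi$. The vertical edges that left $P$ become horizontal edges. By \eqref{slim}, the new graph satisfies (a) and (b).

Add the new graph to our complex, together with an edge from each vertex of $P$ to its image. For each old edge meeting $P$, add a $2$-cell with at most four sides between it and its image. Repeat until only level $0$ is left. All labels then equal $o$, and we cone off the last graph to a vertex labelled $o$. At each stage the complex deformation retracts onto the newest graph, so the result is contractible.

To estimate its size, let $m_k$ be the number of edges of $H_2$ whose higher end has level $k$. Each component of $P$ meets a vertical edge by (a), so $s_k\le m_k$. Thus
\[e_{k-1}\le m_{k-1}+m_k+e_k/2+B^2m_k,\]
and summing gives $\sum e_k\le2(B^2+2)\sum m_k=O(m)$. So there are $O(m)$ cells and $O(m)$ walks in all.

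Every edge added after $H_1$ joins labels at distance at most $\ell+D$. Subdivide it into $\ell+D$ edges joining equal or adjacent curves, and replace each $2$-cell added after $H_1$ by a disc from Lemma \ref{loops}. This is $L$.

Finally, the unlabelled complex $L$ is determined by the change in level along each edge of $H_2$, the partition of each walk into at most $B$ classes, and the triangulation of each $2$-cell. The walks themselves are chosen by a fixed rule. This takes $O(m)$ bits. The size estimate and contractibility hold for any data of this form, whether or not it comes from a labelling.
\end{proof}

\section{The proof}\label{proof}

We first make ($\star$) precise. Fix one model for each type of compact connected oriented surface with $\chi<0$. The mapping class group $\Mod(\Sigma)$ fixes $\partial\Sigma$ pointwise. It is generated by Dehn twists, and the boundary twists generate a central subgroup $Z(\Sigma)$. An \emph{embedding} $j:\Sigma'\to\Sigma$ is always orientation-preserving and $\pi_1$-injective. We write $\simeq$ for isotopy of embeddings, during which the boundary may move, and $j_*$ for the induced map of mapping class groups. The following facts are standard; see \cite{FM}.

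\begin{enumerate}
\item[(M1)] An embedding $j:\Sigma'\to\Sigma$ is either isotopic to a homeomorphism, or else $\xi(\Sigma')<\xi(\Sigma)$ and $j$ can be isotoped off some curve. If $j\gamma\simeq j\gamma'$ with $\gamma,\gamma'\in\Mod(\Sigma')$, then $\gamma^{-1}\gamma'\in Z(\Sigma')$.
\item[(M2)] Let $A$ be a multicurve, or a pair of curves in minimal position. The group $\Mod(\Sigma;A)$ of classes supported off a regular neighborhood of $A$ has finite index in the stabilizer of $A$.
\item[(M3)] Let $\Sigma_s$ range over the one or two pieces obtained by cutting $\Sigma$ along a curve $b$, and let $b^\pm$ be the new boundary circles. Then $\prod_s\Mod(\Sigma_s)\to\Mod(\Sigma;b)$ is onto, and its kernel is generated by $T_{b^+}T_{b^-}^{-1}$.
\end{enumerate}

A \emph{variable} $f$ ranges over $\Mod(\Sigma_f)$ for a specified model $\Sigma_f$ with $\xi(\Sigma_f)\ge1$. An \emph{unknown} $t$ ranges over $\Z$. A \emph{word over $\Sigma$} is a product of the following \emph{letters} and their inverses:
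\begin{itemize}
\item constants $\kappa\in\Mod(\Sigma)$;
\item expressions $j_*(f)$, where $j:\Sigma_f\to\Sigma$ is an embedding;
\item twists $T_c^t$, where $c$ is a curve or a boundary circle of $\Sigma$.
\end{itemize}
Unless we say otherwise, $\kappa$, $j$ and $c$ are bounded.

For bounded $A$ as in (M2), we write $U(A)$ for a word in new variables and unknowns whose set of values is $\Mod(\Sigma;A)$. It has one letter $j_*(f)$ for each complementary piece of positive complexity, and one twist for each boundary circle of a complementary annulus or pair of pants. Its letters have disjoint supports.

\begin{proposition}\label{param}
There is a polynomial-time procedure that takes a graph $G$ on $N$ vertices, guesses $O(N)$ bits, and returns a word $W_v$ over $S$ and a bounded curve $a_v$ for each vertex $v$, together with a system $\Lambda$ of linear equations in the unknowns, such that:
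\begin{enumerate}
\item for all values of the variables and all integer solutions of $\Lambda$, the map $v\mapsto W_va_v$ is a realization of $G$;
\item every realization of $G$ arises in this way for some guess.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{generic}
For each output, the family of maps in (1) is empty or has a generic member. In polynomial time one can decide which, and list the pairs of vertices that a generic member sends to crossing curves, and those it sends to distinct curves.
\end{proposition}

These two propositions give Theorem \ref{bezout}, where a string with no output indexes the empty family. If a family contains an embedding of $G$ as an induced subgraph, then its generic members are also such embeddings. So we can decide whether $G\in\cP_{g,n}$ by computing the finite lists for $S$ and then trying each string in turn. This is the first half of Theorem \ref{main}.

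The plan for Proposition \ref{param} is to replace the edges of $G$ by $O(N)$ equations in $\Mod(S)$. We then use Theorem \ref{fill} to trade equations on a surface for equations on simpler surfaces, losing a constant factor in size each time, until only pairs of pants remain.

\subsection{Proof of Proposition \ref{param}}

A \emph{system} consists of finitely many variables and unknowns, and finitely many equations $w=1$. Each $w$ is a word over some model $\Sigma$, and we call $\xi(\Sigma)$ the complexity of the equation. A variable need not occur in any equation. The \emph{size} of a system is the total number of letters in its equations.

Suppose the edges of a graph are oriented and marked with words over $\Sigma$, and the variables and unknowns have been given values. A \emph{potential} is a function $x\mapsto\gamma_x\in\Mod(\Sigma)$ on the vertices such that $\gamma_y=\gamma_x\lambda$ for each edge $x\to y$ marked $\lambda$. We draw an equation as a polygon with one side for each letter, reversing the sides of inverse letters. The equation holds exactly when its polygon has a potential.

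We only need to keep track of those solutions in which all occurrences of a variable take place on the same marked subsurface of $S$. Call a solution \emph{geometric} if one can choose an embedding $p_f:\Sigma_f\to S$ for each variable, and an embedding $q:\Sigma\to S$ and a potential $\gamma$ for each equation, so that
\begin{equation}\label{geom}
q\,\gamma_x\,j\simeq p_f\qquad\text{for each side $x\to y$ marked $j_*(f)$.}
\end{equation}

Since $G$ may have quadratically many edges, we cannot afford one equation for each. The next lemma gets around this. Its proof, and that of Lemma \ref{reduce}, are postponed to the end of this subsection.

\begin{lemma}\label{separate}
There is a bounded $k$ as follows. Each curve $c$ has a set $\mathcal I(c)$ of at most $k$ isotopy classes of connected essential subsurfaces containing $c$, and a set $\mathcal O(c)$ of at most $k$ such classes disjoint from $c$, so that $c$ misses $c'$ if and only if $\mathcal I(c)\cap\mathcal O(c')\ne\emptyset$.
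\end{lemma}

For each vertex $v$ of $G$, introduce a variable $f_v\in\Mod(S)$ and guess a bounded curve $a_v$. Give $v$ a set of $k$ \emph{inner slots} and $k$ \emph{outer slots}. For each slot $s$ of $v$, guess a bounded subsurface $Y_s$, which contains $a_v$ if $s$ is inner and is disjoint from $a_v$ if $s$ is outer. Take a new word $U_s=U(a_v)$, and set $R_s=f_vU_sY_s$.

Start with the partition of all the slots into singletons, and go through the edges $uv$ of $G$ in order. If an inner slot of $u$ is already in the same class as an outer slot of $v$, do nothing. Otherwise guess an inner slot $s$ of $u$, an outer slot $s'$ of $v$, and a bounded $\kappa$ with $\kappa Y_{s'}=Y_s$. Merge the classes of $s$ and $s'$, and record the equation
\begin{equation}\label{first}
f_u\,U_s\,U(\partial Y_s)\,\kappa\,U_{s'}^{-1}f_v^{-1}=1,
\end{equation}
which implies $R_s=R_{s'}$. There are fewer than $2kN$ merges, so we have used $O(N)$ bits and obtained a system of size $O(N)$. (This count imitates the dimension argument in the B\'ezout inequality \cite{Hei}.)

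For any solution and any edge $uv$, some subsurface contains $f_ua_u$ and is disjoint from $f_va_v$. So $v\mapsto f_va_v$ is a realization.

Conversely, let $\phi$ be a realization. Choose $a_v$ and $f_v$ with $\phi(v)=f_va_v$. By (M2), the group $\Mod(S;a_v)$ has finitely many orbits of connected essential subsurfaces that contain or are disjoint from $a_v$. So we can choose the $Y_s$ and the values of the $U_s$ so that the $R_s$ list $\mathcal I(\phi(v))$ and $\mathcal O(\phi(v))$, with repetitions if needed. By Lemma \ref{separate} we can always guess slots with $R_s=R_{s'}$, and then \eqref{first} can be satisfied by (M2). This solution is geometric. Indeed, take $q=\mathrm{id}$ and start each potential at $1$. Then \eqref{geom} holds with $p_{f_v}=\mathrm{id}$, and with $p_f=f_vj$ for each letter $j_*(f)$ in the word of a slot of $v$. All other variables occur only once.

The inductive step is the following.

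\begin{lemma}\label{reduce}
Let $\cE$ be a system of size $m$ whose equations have complexity at most $r$, where $r\ge1$. Call $f$ a \emph{top variable} if $\xi(\Sigma_f)=r$ and $f$ occurs in an equation. Guessing $O(m)$ bits, one can construct in polynomial time
\begin{itemize}
\item a system $\cE'$ of size $O(m)$, with equations of complexity less than $r$, which includes the unknowns of $\cE$ and its variables other than the top ones;
\item for each top variable $f$, a word $W_f$ over $\Sigma_f$ of length $O(m)$ in the variables and unknowns of $\cE'$.
\end{itemize}
Setting $f=W_f$ turns every solution of $\cE'$ into a solution of $\cE$. Every geometric solution of $\cE$ arises in this way, for some guess, from a geometric solution of $\cE'$.
\end{lemma}

Apply the lemma for $r=\xi(S),\dots,1$. The lists of bounded objects grow at each round, but there are only $\xi(S)$ rounds. After $O(N)$ bits, all the equations are over a pair of pants. They contain no variables and take values in $\Z^3$, so they form a linear system $\Lambda$. Substituting backwards expresses each $f_v$ as a word $W_v$ of length $O(N^{\xi(S)})$. This proves Proposition \ref{param}, given the two lemmas. \qed

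\begin{proof}[Proof of Lemma \ref{separate}]
The argument is Kneser's count of parallel pieces from normal surface theory. Fix a hyperbolic metric with geodesic boundary, and a triangulation by boundedly many geodesic triangles whose interior vertices lie on no simple closed geodesic.

Suppose $c$ misses $c'$. Let $P$ be a thin annulus along the geodesic $c$. Let $Q$ be the union of a thin annulus along $c'$, a thin collar of $\partial S$, and small discs around the interior vertices. If $c=c'$, take the two annuli parallel. Then $P$ and $Q$ are disjoint, and their frontiers are \emph{normal}: they meet each triangle in arcs joining different sides. Up to isotopy preserving the triangulation, $P$ depends only on $c$, and $Q$ only on $c'$.

The edges meet the complement of $P\cup Q$ in segments, which we call \emph{rungs}. The rungs cut this complement into \emph{faces}. Each face is a quadrilateral or a hexagon whose sides alternate between rungs and frontier arcs. Let $\hat P$ be a regular neighborhood of the union of $P$, the rungs with both ends on $P$, and the faces whose frontier arcs all lie on $P$. Define $\hat Q$ in the same way.

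Any other face has exactly two rungs running from $P$ to $Q$, since the number of these is even, positive and at most three. The part of this face outside $\hat P\cup\hat Q$ is therefore a rectangle with one side on $\hat P$ and the opposite side on $\hat Q$. These rectangles join up into annuli, each running from $\hat P$ to $\hat Q$. Hence $\hat P$ is isotopic to the closure of $S\setminus\hat Q$.

We claim that for fixed $c$ there are boundedly many possibilities for $\hat P$. Consider the segments of edges that have both ends on $P$ and interior outside $P$. Put two of them in the same class if they are opposite sides of a quadrilateral that $P$ cuts out of a triangle. Each class is a chain, which either ends at a piece of a triangle that is not such a quadrilateral, or closes up into an annular component of $S\setminus P$. A triangle has at most four exceptional pieces, so the number of classes is bounded. A normal arc that enters one of the quadrilaterals has to cross it. So $Q$ meets either every segment in a class or none, and $\hat P$ is determined by the set of classes that $Q$ avoids. This proves the claim. In the same way, for fixed $c'$ there are boundedly many possibilities for $\hat Q$, and so for the isotopy class of $\hat P$.

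Let $R(c,c')$ be the union of $\hat P$ with its complementary discs and complementary collars of components of $\partial S$. This is a connected essential subsurface that contains $c$ and is disjoint from $c'$. Let $\mathcal I(c)$ consist of the $R(c,c')$ as $c'$ varies, and let $\mathcal O(c')$ consist of them as $c$ varies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reduce}]
Equations of complexity less than $r$ are kept as they are. We treat the others in three steps, following a fixed geometric solution to see what the right guesses are.

\smallskip
\emph{Step 1: removing the top variables.}
Conjugating an equation by a homeomorphism $\theta$ replaces its embedding $q$ by $q\theta$. Multiplying its potential on the left lets us replace $q$ by $q\gamma$ for any $\gamma\in\Mod(\Sigma)$. So, after conjugating each equation by a guessed bounded homeomorphism that suitably permutes the boundary circles, we may assume that equations whose embeddings have isotopic images have the same $q$.

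By (M1) and \eqref{geom}, all equations containing a given top variable $f$ then have the same $q$. Replace $f$ by a bounded conjugate so that one of its occurrences has $j=\mathrm{id}$. By \eqref{geom}, in every other occurrence $j$ preserves each boundary circle, so $j_*(f)=\kappa f\kappa^{-1}$ for a bounded $\kappa\in\Mod(\Sigma)$. Write this as three letters. Now $f$ occurs only on sides $x_i\to y_i$ marked simply $f$, and $q\gamma_{x_i}\simeq p_f$ for all $i$. By (M1) there are $\zeta_i\in Z(\Sigma)$ with
\[\gamma_{x_i}=\gamma_{x_1}\zeta_i,\qquad\text{and hence}\qquad\gamma_{y_i}=\gamma_{y_1}\zeta_i.\]

Take the disjoint union of the polygons. For each $f$ and each $i>1$, add a path from $x_1$ to $x_i$ and a path from $y_1$ to $y_i$. Mark both with the same product of boundary twists, whose exponents are new unknowns; if $\Sigma$ is closed, use the constant $1$. Then delete all the sides marked by top variables. We get a graph $H$ of size $O(m)$, on which our solution has the potential $\gamma$.

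Conversely, for any potential on $H$, the element $\gamma_{x_i}^{-1}\gamma_{y_i}$ is independent of $i$, because $Z(\Sigma)$ is central. Taking it as the value of $f$ solves the equations of complexity $r$.

A potential on $H$ exists exactly when every loop in $H$ reads a word with trivial value. In that case the potentials are the functions $\gamma_x=z_Jw_x$. Here $J$ is the component containing $x$, the word $w_x$ is read along a spanning tree from a base vertex of $J$ to $x$, and $z_J\in\Mod(\Sigma)$ is arbitrary. Make the $z_J$ new variables, occurring in no equation, and let $W_f$ be the resulting word for $\gamma_{x_1}^{-1}\gamma_{y_1}$. It remains to force the loops of $H$ to be trivial.

\smallskip
\emph{Step 2: filling.}
This step follows the usual way of presenting a group that acts on a simply connected complex \cite{Bro}. We work with one component at a time, so assume $H$ is connected and has an edge. Its equations all have the same $\Sigma$ and $q$. Write each constant as a product of Dehn twists, subdividing $H$ accordingly. By (M1), the letter $\lambda$ on each edge $x\to y$ is now supported off some bounded curve. Add a midpoint $e$ to the edge, and call this curve $a_e$. Fix a curve $a_0$ on $\Sigma$, and label the subdivided graph by
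\[\alpha(x)=\gamma_xa_0,\qquad\alpha(e)=\gamma_xa_e=\gamma_ya_e.\]
This is a $K_0$-labelling for a bounded $K_0$. Guess a complex $L$ from Theorem \ref{fill} to which $\alpha$ extends.

For each cell $\sigma$ of $L$, let $\alpha(\sigma)$ be the tuple of labels at its vertices, and choose $\gamma_\sigma\in\Mod(\Sigma)$ so that $A_\sigma=\gamma_\sigma^{-1}\alpha(\sigma)$ is bounded. Along an edge $x\to y$ of $H$, use $\gamma_x$ for $x$, for the first half-edge and for the midpoint, and use $\gamma_y$ for the second half-edge and for $y$. The procedure guesses all the $A_\sigma$.

An edge of the barycentric subdivision of $L$ runs from a cell $\sigma$ to a larger cell $\sigma'$. The element $\gamma_\sigma^{-1}\gamma_{\sigma'}$ takes a subtuple of $A_{\sigma'}$ to $A_\sigma$. By (M2) it lies in $\Mod(\Sigma;A_\sigma)\kappa$ for a bounded $\kappa$ that does the same. Guess $\kappa$, and mark the edge with $U\kappa$, where $U=U(A_\sigma)$ is a new word. Edges lying along $H$ are an exception. There we take $\kappa=1$, and $U$ is empty, except that $U=\lambda$ from the midpoint to the second half-edge.

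Each triangle of the subdivision corresponds to a flag $v\subset\sigma\subset\sigma'$. Impose the equation read around it,
\[U_1\kappa_1\,U_2\kappa_2\,\kappa_3^{-1}U_3^{-1}=1.\]
Since $L$ is simply connected, these $O(m)$ equations of bounded length imply that every loop in $H$ is trivial.

Our solution extends to these equations, with the potential $\gamma$ and the embedding $q$. It is still geometric. Each letter from $H$ starts at the same value of the potential as before. For a new letter $j_*(f)$ on an edge from $\sigma$ to $\sigma'$, we set $p_f=q\gamma_\sigma j$. This works in every triangle containing that edge, since the earlier letters of $U$ are supported off the image of $j$.

\smallskip
\emph{Step 3: cutting.}
Rewrite the equation of a triangle as
\begin{equation}\label{triangle}
U_1\cdot(\kappa_1U_2\kappa_1^{-1})\cdot(\kappa_1\kappa_2\kappa_3^{-1})\cdot U_3^{-1}=1.
\end{equation}
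The third factor is a single constant. In the second factor we conjugate letter by letter, replacing each $j$ by $\kappa_1j$ and each twist curve $c$ by $\kappa_1c$. This does not change the left side of \eqref{geom}.

Let $b$ be the single curve in $A_v$. The letters of $U_1$ and $U_3$ are supported off $b$. So are those of the second factor, because $b$ belongs to $\kappa_1A_\sigma$. As our solution satisfies \eqref{triangle}, the constant lies in $\Mod(\Sigma;b)$ as well. The procedure checks these conditions.

Let $i_s:\Sigma_s\to\Sigma$ be the pieces of $\Sigma$ cut along $b$. Each letter of \eqref{triangle} lifts to $\prod_s\Mod(\Sigma_s)$. In particular, each $j$ factors as $i_sj'$ for some $s$, and $j_*(f)$ lifts to $j'_*(f)$. Let $\tilde w$ be the lifted word. By (M3), equation \eqref{triangle} holds if and only if
\[\tilde w\,T_{b^+}^{\,t}T_{b^-}^{-t}=1\]
for some value of a new unknown $t$. This is one equation over each $\Sigma_s$, and $\xi(\Sigma_s)<r$. We put these equations into $\cE'$.

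Finally, we check that the solution stays geometric. Give the equation over $\Sigma_s$ the embedding $q\gamma_vi_s$, and the potential given by its prefixes. Suppose the letter $j_*(f)$, with $j\simeq i_sj'$, starts at the vertex $x$ of \eqref{triangle}, and let $w$ be the $\Sigma_s$-coordinate of the lifted prefix. Letters in the other piece are supported off the image of $i_s$, so
\[(q\gamma_vi_s)\,w\,j'\simeq q\gamma_xi_sj'\simeq p_f,\]
as required.
\end{proof}

\subsection{Proof of Proposition \ref{generic}}

Write each variable as a new variable $z$ times boundary twists with new unknown exponents. The family does not change if we now let $z$ range only over the subgroup of $\Mod(\Sigma_z)$ generated by twists about nonperipheral curves. On this subgroup, $j_*$ depends only on the map that $j$ induces on curves.

Solve $\Lambda$ in polynomial time \cite{KB}. If it has no integer solution, the family is empty. Otherwise the unknowns are integral affine functions of free parameters $s_1,\dots,s_k\in\Z$. Substitute these, delete the twists about boundary circles of $S$, and move all constant factors to the right by conjugating the other letters. The family takes the form
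\[\phi(v)=\mu_vb_v,\]
where $b_v$ is a curve and $\mu_v$ is a product of powers of elements $j_*(z)$ and $T_c^{s_i}$. The objects $b_v$, $j$ and $c$ need no longer be bounded.

Define a right-angled Artin group $\mathbb A$ as follows. It has generators $(c,0),\dots,(c,k)$ for each curve $c$ that is a twist curve or one of the $b_v$. It has a generator $(z,j)$ for each element $j_*(z)$ that occurs, where embeddings inducing the same map on curves are identified. Associate to these generators the sets of curves $\{c\}$ and $j(\cC(\Sigma_z))$. Two distinct generators commute if every curve of one misses every curve of the other.

Any values of the parameters, together with an integer $s_0\ne0$, define a homomorphism
\[\rho:\mathbb A\to\Mod(S),\qquad(c,i)\mapsto T_c^{s_i},\quad(z,j)\mapsto j_*(z).\]
Regard $\mu_v$ as an element of $\mathbb A$, and let $\tau_v=\mu_v\,(b_v,0)\,\mu_v^{-1}$. Then $\rho(\tau_v)=T_{\phi(v)}^{s_0}$. So $\phi(u)$ and $\phi(v)$ cross exactly when $\rho([\tau_u,\tau_v])\ne1$, and are distinct exactly when $\rho(\tau_u\tau_v^{-1})\ne1$; see \cite[\S3.3]{FM}. Hence the following claim provides a generic member, and reduces its description to the word problem in $\mathbb A$.

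\smallskip
\emph{Claim. For any finite set of nontrivial elements of $\mathbb A$, some $\rho$ kills none of them.}
\smallskip

View $\mathbb A$ as a graph product, with a group $\Z^{k+1}$ for each $c$ and a group $\Z$ for each $(z,j)$. Write the given elements in reduced form. Choose $s=(s_0,\dots,s_k)$, with $s_0\ne0$, having nonzero inner product with every syllable from a group $\Z^{k+1}$. Taking inner products with $s$ maps $\mathbb A$ to the right-angled Artin group $\mathbb A'$ with generators $c$ and $(z,j)$. The expressions remain reduced, so the elements remain nontrivial \cite{Gre}.

Next we choose a curve $d_z$ on each $\Sigma_z$, and represent the generator $(z,j)$ by $j(d_z)$ and the generator $c$ by itself. Distinct commuting generators automatically get distinct curves that miss. We want noncommuting generators to get crossing curves.

Allow the $d_z$ to be projective measured laminations. For each noncommuting pair of generators, the choices giving intersection number zero form a closed subset of $\prod_z\PML(\Sigma_z)$. As tuples of curves are dense, it suffices to show that this set has empty interior. Stable laminations of pseudo-Anosov maps are dense, and are minimal, filling and uniquely ergodic \cite{FLP}. For these, the intersection number of a noncommuting pair can vanish only if the pair is $(z,j),(z',j')$, with $j'\simeq j\theta$ for a homeomorphism $\theta$, and $d_z=\theta d_{z'}$. If $z\ne z'$, this condition is nowhere dense.

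If $z=z'$ and the closed set has interior, then $\theta$ fixes an open subset of $\PML(\Sigma_z)$ pointwise. Let $F_z$ be a fixed finite filling set of curves on $\Sigma_z$ such that every curve is determined by its intersection numbers with $F_z$ \cite{FLP}. A power of a pseudo-Anosov map carries $F_z$ into the open set, so $\theta$ fixes every curve. Then $(z,j)=(z',j')$, a contradiction. Thus the $d_z$ exist.

Koberda \cite{Kob} proved that for finitely many distinct curves and all large $M$, the $M$-th powers of their twists satisfy no relations beyond the commutation of twists about curves that miss. So these powers give an embedding of $\mathbb A'$ in $\Mod(S)$. The composition $\mathbb A\to\mathbb A'\to\Mod(S)$ is the homomorphism $\rho$ with parameters $Ms$ and $z=T_{d_z}^M$. This proves the claim.

The word problem in $\mathbb A$ is solved in polynomial time by merging syllables, so it remains to compute the presentation of $\mathbb A$. Both equality and commutation of generators can be tested on the curves $c$ and the sets $j(F_z)$. All these curves have the form $wc_0$, where $c_0$ is bounded and $w$ is a product of polynomially many bounded constants and powers of bounded twists, with exponents of polynomial bit length.

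For each bounded curve, fix Dehn--Thurston coordinates in which it is a pants curve. In these coordinates a power of its twist is computed with one multiplication and one addition. Constants and changes of coordinates act by finitely many fixed piecewise linear maps \cite{Pen}. So to compare $wc_0$ with $w'c_0'$, we compute $w^{-1}w'c_0'$ in the coordinates of $c_0$, which takes polynomial time, and read off whether it misses or equals $c_0$. \qed

\section{The lower bound}\label{lower}

An instance of \emph{not-all-equal 3-SAT} has variables $\epsilon_j\in\{\pm1\}$ and clauses, each made of three literals $\pm\epsilon_j$ on distinct variables. It is satisfiable if the variables can be set so that no clause has three equal literals. The standard reduction from 3-SAT has linear size. So, by the sparsification lemma \cite{IPZ}, ETH rules out an algorithm with running time $2^{o(m)}$, where $m$ is the number of variables and clauses. The second half of Theorem \ref{main} therefore follows from:

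\begin{proposition}\label{hard}
Fix $S$ with $\xi(S)\ge2$. From an instance as above, one can construct in polynomial time a graph on $O(m)$ vertices that lies in $\cP_{g,n}$ if and only if the instance is satisfiable.
\end{proposition}

We work first in $\cC=\cC(S_{0,5})$, viewing the surface as a sphere with punctures $1,\dots,5$ along the equator. Its extended mapping class group $\Gamma$ acts transitively on the oriented edges of $\cC$. Two distinct neighbors of a curve fill the four-holed sphere that it bounds. Hence they cross, and have no other common neighbor.

Let $a,b,x_0,y_0$ be the round curves enclosing $\{1,2\}$, $\{3,4\}$, $\{4,5\}$, $\{5,1\}$. Let $h_a,h_b$ be the half twists about $a,b$, and set
\[x_i=h_b^ix_0,\qquad y_i=h_a^iy_0.\]
The $x_i$ are distinct neighbors of $a$, and the $y_i$ are distinct neighbors of $b$. Any two of the curves $x_i,y_j$ cross. The stabilizer of the ordered pair $(a,b)$ is generated by $h_a$, $h_b$ and the reflection in the equator. So its elements act by the maps
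\begin{equation}\label{stab}
x_i\mapsto x_{s+\epsilon i},\qquad y_i\mapsto y_{t+\epsilon i},\qquad s,t\in\Z,\quad\epsilon=\pm1.
\end{equation}
We will use the common sign $\epsilon$ to carry a truth value from the $y_i$ to the $x_i$.

Call a set of curves \emph{rigid} if every injective simplicial map from the subgraph it spans into $\cC$ is the restriction of an element of $\Gamma$.

\begin{lemma}\label{gadget}
For each integer $d\ne0$ there is a finite rigid set $X_d$ containing the \emph{terminals} $a,b,x_0,x_d,y_0,y_1$, such that each other curve of $X_d$ crosses $a$, $b$, and all the $x_i$ and $y_i$ that are not terminals.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{hard}]
Start with an edge $ab$. For each variable $\epsilon_j$, add two vertices $q_j,q_j'$ adjacent to $b$. For the $i$-th clause, add four vertices $p_{i,0},\dots,p_{i,3}$ adjacent to $a$. Set $(d_1,d_2,d_3)=(1,2,-3)$. If the $k$-th literal of this clause is $\eta\epsilon_j$, attach a copy of the graph spanned by $X_{\eta d_k}$, identifying its terminals in order with
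\[a,\quad b,\quad p_{i,k-1},\quad p_{i,k},\quad q_j,\quad q_j'.\]
The resulting graph $G$ has $O(m)$ vertices.

Suppose $G$ embeds in $\cC$. We may assume that $a$ and $b$ go to themselves. Each copy is then mapped by an element as in \eqref{stab}. Its sign can be read off from the images of $q_j$ and $q_j'$, so it depends only on $j$; take it as the value of $\epsilon_j$. The vertices $p_{i,k}$ go to curves $x_s$, and from $p_{i,k-1}$ to $p_{i,k}$ the index changes by $d_k$ times the value of the $k$-th literal. Since $d_1+d_2+d_3=0$, and $p_{i,0}$ and $p_{i,3}$ have different images, the three literals are not all equal.

Conversely, take a satisfying assignment. Let $s_{i,0}=0$, and let $s_{i,k}-s_{i,k-1}$ be $d_k$ times the value of the $k$-th literal of clause $i$. The four numbers $s_{i,k}$ are distinct, because $\pm1\pm2$ and $\pm2\pm3$ are nonzero and the literals are not all equal. For a large even $M$, send
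\[p_{i,k}\mapsto x_{Mi+s_{i,k}},\qquad q_j\mapsto y_{Mj},\qquad q_j'\mapsto y_{Mj+\epsilon_j},\]
and extend over each copy by \eqref{stab}. By Lemma \ref{gadget}, this embeds $G$ as an induced subgraph provided that nonterminal curves from different copies cross.

In the copy for clause $i$ and variable $j$, a nonterminal curve has the form $h_b^{Mi}h_a^{Mj}u$. Here $u$ crosses both $a$ and $b$, and comes from a finite set independent of $M$. Different copies have different pairs $(i,j)$. So for large $M$ they cross, by the twist inequality \cite[Lemma 4.2]{Iva}:
\begin{equation}\label{twist}
\iota(T_a^sT_b^tu,u')\ge(|s|-2)\,\iota(u,a)\,\iota(a,u')+(|t|-2)\,\iota(u,b)\,\iota(b,u')-\iota(u,u').
\end{equation}

This settles $S_{0,5}$. For general $S$, let $G^+$ be the join of $G$ with a clique on $\xi(S)-2$ vertices. Recall that $\cC(S_{1,2})\cong\cC(S_{0,5})$ \cite{Luo}. Some multicurve with $\xi(S)-2$ components has a complementary piece of complexity two, so $G\in\cP_{0,5}$ implies $G^+\in\cP_{g,n}$.

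Conversely, if $G^+$ is an induced subgraph of $\cC(S)$, then the clique is a multicurve whose complementary pieces have total complexity two. The complement of the graph $G$ is connected: no vertex is adjacent to both $a$ and $b$, and nonterminal vertices are adjacent to neither. So the curves of $G$ all lie in one piece. Since $G$ has an edge, this piece has complexity two, and $G\in\cP_{0,5}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gadget}]
We use two theorems. Aramayona--Leininger \cite[Theorem 1.1]{AL} showed that $\cC$ is an increasing union of finite rigid sets with trivial pointwise stabilizer in $\Gamma$. Wright \cite[Theorem 1.1]{Wri} showed that the union of any three consecutive spheres around a vertex of $\cC$ is connected, so the complement of any ball is connected.

Choose a finite symmetric generating set of $\Gamma$ that includes generators for the stabilizer of $a$ and an element taking $a$ to $b$. Let $F$ be a finite set of curves with trivial pointwise stabilizer. Let $X$ be a finite rigid set containing $a$, $F$, and the images of $F$ under the generators. If $E\subset\Gamma$ is connected in the Cayley graph, then $EX$ is rigid, because neighboring translates of $X$ share a translate of $F$; this is the gluing argument of \cite{AL}. Choose $r$ so that $X$ lies in the $r$-ball around $a$.

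Any curve $v\ne a,b$ has infinitely many neighbors that are one step farther than $v$ from both $a$ and $b$. To see this, note that $v$ is the only curve that does not cut the four-holed sphere $Y$ bounded by $v$. If $u\subset Y$ is far enough from the projections of $a$ and $b$, then the bounded geodesic image theorem \cite[Theorem 3.1]{MM2} forces every geodesic from $u$ to $a$ or $b$ to pass through $v$.

From each of $x_0,x_d,y_0,y_1$, grow a binary tree of depth $r+3$, taking two distinct such neighbors as the children of each vertex. The leaves lie outside the $(r+3)$-ball around $a$, so they belong to a finite connected subgraph outside this ball. By our choice of generators, its vertex set is $Ea$ for some finite connected $E\subset\Gamma$. Then $EX$ is a rigid set that contains the leaves and avoids the $3$-ball around $a$.

Let $X_d$ consist of $EX$, the four trees, $a$ and $b$. Each vertex of a tree that is not a leaf is the unique common neighbor of its two children. Likewise $a$ is the unique common neighbor of $x_0,x_d$, and $b$ is that of $y_0,y_1$. So an injective simplicial map that agrees with an element of $\Gamma$ on $EX$ agrees with it on all of $X_d$. Hence $X_d$ is rigid.

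A child of $x_0$ or $x_d$ has distance $2$ from $a$ and distance $3$ from $b$, and its parent is its only common neighbor with $a$. So it crosses all the required curves, and by symmetry so do the children of $y_0$ and $y_1$. Every other nonterminal curve has distance at least $3$ from both $a$ and $b$.
\end{proof}

Finally, we justify the count given in the introduction. Let $u$ be the round curve enclosing $\{2,3\}$. Then $h_b^ih_a^ju$ is adjacent to $x_i$ and $y_j$, and to no other curve in these two sequences. By \eqref{twist}, these curves pairwise cross as $i$ and $j$ range over the multiples of a large even number. So any finite bipartite graph, with each edge subdivided once, lies in $\cP_{0,5}\subset\cP_{g,n}$. Cubic bipartite graphs already give $2^{\Omega(N\log N)}$ isomorphism types with at most $N$ vertices.

\end{document}
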